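\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=25.4mm]{geometry}
\usepackage{microtype,booktabs,array,cite,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathscr D}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\Reg}{\mathrm R}
\newcommand{\Rea}{\operatorname{Re}}

\title{Sharp regularity conditions for infinite log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that infinite log-concavity is governed by the finite
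differences of the curvature $h(k)=\log(a_k^2/(a_{k-1}a_{k+1}))$.
Local bounds $|\Delta^mh|\le C^m2^{\gamma m^2}h^{1+m/2}$ are sufficient
with $\gamma=1/8$ and $C=1/32$. For finite sequences with positive
iterates, they are necessary with $\gamma=1/4$ wherever $h$ is small.
Both exponents are optimal. This removes the holomorphic interpolation
from the sufficient condition of Xie, Zhang and Zhang and supplies a
converse. We also parametrize all finite sequences with positive
iterates. As applications, we prove the conjecture of Medina and Straub
that high powers of a polynomial with positive coefficients are
infinitely log-concave, and we show that all iterates of the partition
function are positive beyond a single index. We determine the real
exponents $d$ for which the iterates of $(k^d)$ are nonnegative on a
common tail, and we find the corresponding threshold $9/4$ for the
transposed Boros--Moll sequences.
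\end{abstract}

\section{Introduction}
This paper aims to determine how regular a sequence has to be in order
to be infinitely log-concave. A nonnegative sequence $a=(a_k)$ is
log-concave when all the numbers
\[
 (\LL a)_k=a_k^2-a_{k-1}a_{k+1}
\]
are nonnegative, where entries outside the index set count as zero.
Following Boros and Moll \cite{BorosMoll}, one calls $a$ infinitely
log-concave if every iterate $\LL^ja$ is nonnegative. If every iterate
is positive on the whole index set, then $a$ is \emph{strictly}
infinitely log-concave.

Two sufficient conditions are classical. Br\"and\'en \cite{Branden}
proved that $\LL$ preserves the coefficient sequences of real-rooted
polynomials with nonnegative coefficients. Craven and Csordas
\cite{CravenCsordas} and McNamara and Sagan \cite{McNamaraSagan} showed
that $\LL$ preserves the inequalities
$a_k^2\ge\frac12(3+\sqrt5)a_{k-1}a_{k+1}$; see also Uminsky and Yeats
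\cite{UminskyYeats}.

A third condition was found independently by Liu and Mao \cite{LiuMao}
and, in greater generality, by Xie, Zhang and Zhang \cite{XZZ}. It
concerns the curvature $h(k)=\log(a_k^2/(a_{k-1}a_{k+1}))$. Suppose that
$h$ is interpolated exactly by a holomorphic function with real part at
least $\mu$ on a disk of radius $R$ about $k$, where $\mu R^2\ge128$.
Then the Craven--Csordas inequality is reached at $k$ after about
$\log_2(1/\mu)$ iterations \cite[Corollary~2.6]{XZZ}. If it is reached
at every index, the sequence is infinitely log-concave. Several
conjectures were settled in \cite{LiuMao,XZZ} by this method.

We replace holomorphy by the real inequalities
\[
 |\Delta^mh|\le C^m2^{\gamma m^2}h(k)^{1+m/2},
\]
imposed on about $2\log_2(1/h(k))$ consecutive indices. An exact
holomorphic interpolation forces such inequalities with $m!$ in place of
$2^{\gamma m^2}$, so much faster growth is now allowed. Our main result,
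Theorem~\ref{thm:main}, states that $\gamma=1/8$ is sufficient, that
$\gamma=1/4$ is necessary for finite strictly infinitely log-concave
sequences, and that neither exponent can be improved. The underlying
estimate also contains the disk criterion above, with the same constant
and with an added error term of optimal order
(Corollary~\ref{cor:disk}).

Two further general results accompany the main theorem.
Theorem~\ref{thm:param} shows that, on finite strictly infinitely
log-concave sequences, $\LL$ is conjugate to termwise squaring on all
positive log-concave sequences. It also identifies exactly the indices
at which the Craven--Csordas threshold is passed.
Theorem~\ref{thm:tail} dispenses with the need to check every index.
We say that $a$ is \emph{infinitely log-concave on a common tail} if
there is one $N$ with $(\LL^ja)_k\ge0$ for all $j\ge0$ and $k\ge N$.
We obtain this property from the asymptotics of $h$ alone, for arbitrary
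initial terms. The results of
\cite{HouZhang,HouLi,BanerjeeBringmannRolen} give a starting index that
depends on $j$, and \cite[Theorem~8.2]{XZZ} controls only the first
$O(\log k)$ iterates at $k$.

Table~\ref{tab:applications} lists the applications. The first settles
a conjecture of Medina and Straub \cite{MedinaStraub}. The last two
concern families treated in \cite{XZZ}. For them we find the exact
parameter threshold for a common tail, but not the exact parameter range
for the entire sequence. Apart from Proposition~\ref{prop:open}, which
quotes \cite{XZZ}, no proof depends on a computer calculation.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}
 >{\raggedright\arraybackslash}p{.25\textwidth}
 >{\raggedright\arraybackslash}p{.32\textwidth}
 >{\raggedright\arraybackslash}p{.36\textwidth}@{}}
\toprule
Sequence & Earlier result & Result proved here\\
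\midrule
Coefficients of $P(x)^n$
& Log-concave for large $n$ \cite{OdlyzkoRichmond}
& Infinitely log-concave for large $n$ (Theorem~\ref{thm:polynomial})\\
Partition numbers
& A tail for each fixed order \cite{HouZhang}
& One tail for all orders (Theorem~\ref{thm:partition})\\
Transposed Boros--Moll, parameter $\lambda$
& Infinitely log-concave for integers $\lambda\ge3$ \cite{XZZ}
& A common tail for real $\lambda>9/4$, none for $\lambda<9/4$
(Theorem~\ref{thm:bm})\\
Powers $k^d$
& Infinitely log-concave for $d\ge3$ \cite{XZZ}
& A common tail exactly for $d=1$ and $d>2$ (Theorem~\ref{thm:powers})\\
\bottomrule
\end{tabular}
\caption{The four applications.}
\label{tab:applications}
\end{table}

The sections are arranged as follows. Section~\ref{sec:sufficient}
states the main theorem and proves the sufficient conditions.
Section~\ref{sec:necessary} contains the necessary condition, the
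parametrization, and the proof of optimality.
Sections~\ref{sec:polynomial}--\ref{sec:powers} treat the four families,
and Section~\ref{sec:further} records a stability result and the cases
that remain open.

\section{A sufficient condition in terms of finite differences}
\label{sec:sufficient}

\subsection{Escaping indices and the main theorem}
Sequences are real, indexed by $\mathcal I=\{0,\ldots,n\}$ or
$\mathcal I=\mathbb Z_{\ge0}$, and extended by zero. We keep the
notation of \cite{XZZ}. Thus $a^{[j]}=\LL^ja$ and, when the three entries
involved are positive,
\[
 c_j(k)=\frac{a^{[j]}_{k-1}a^{[j]}_{k+1}}{(a^{[j]}_k)^2},\qquad
 s_j(k)=1-c_j(k),\qquad h_j(k)=-\log c_j(k).
\]
At an endpoint of $\mathcal I$ we put $c_j=0$ and $s_j=1$. Multiplying
$a$ by a positive geometric sequence changes neither these quantities
nor the signs of the iterates. Let
\[
 \Delta f(k)=f(k+1)-f(k),\qquad \D f(k)=\Delta^2f(k-1),\qquad
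 g(x)=\log(1-e^{-x}),
\]
and write $g_j=\log s_j$, so that $g_j=g(h_j)$ at interior indices.
Wherever the entries involved are positive,
\begin{equation}\label{eq:recurrence}
 \log a^{[j+1]}=2\log a^{[j]}+g_j,\qquad h_{j+1}=2h_j-\D g_j.
\end{equation}
Since $g_j\le0$, we have $h_{j+1}\ge2\log(e^{h_j}-1)$. The function
$2\log(e^x-1)$ has derivative greater than $2$ and fixes
$\rho_*=\log\frac{3+\sqrt5}2=0.9624\ldots$. Hence
\begin{equation}\label{eq:threshold}
 h_j(k)>\rho_*\quad\Longrightarrow\quad
 h_{j+1}(k)-\rho_*\ge2(h_j(k)-\rho_*).
\end{equation}

We say that an interior index $k$ \emph{escapes} at depth $T$ if
\[
 a^{[j]}_v>0\quad(0\le j\le T,\ v\in\mathcal I,\ |v-k|\le T+1-j),
 \qquad h_T(k)>\rho_*.
\]
This is an open condition on finitely many entries. Part (a) of the next
lemma is contained in \cite[Lemma~5.1]{LiuMao} and
\cite[Lemma~2.1]{XZZ}, and part (b) has the same proof.

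\begin{lemma}\label{lem:closure}
\textup{(a)} A positive sequence is strictly infinitely log-concave if
all its interior indices escape.

\textup{(b)} If $\mathcal I=\mathbb Z_{\ge0}$ and every $k\ge K$ escapes,
then $a_k^{[j]}>0$ whenever $k\ge K+j$.
\end{lemma}

\begin{proof}
In either case take a counterexample $a^{[r]}_k\le0$ with $r$ minimal.
An endpoint entry is squared at each step, so $k$ is interior, and it
escapes at a depth $T<r$. By minimality, $a_v^{[j]}>0$ for $j<r$ and
$v\in\mathcal I$ with $|v-k|\le r-j$. Thus \eqref{eq:threshold} applies
for $T\le j\le r-2$. It gives $h_{r-1}(k)>0$, and so $a_k^{[r]}>0$.
\end{proof}

For an integer interval $I$, let $|\Delta^mf|_I$ be the largest modulus
of an $m$th difference of $f$ that uses only points of $I$. It is zero if
there is no such difference. Suppose that $\mu=h_0(k)\in(0,1]$, and put
$J=\lceil\log_2(2/\mu)\rceil$ and $I=[k-J,k+J]$. We say that
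\emph{condition $\Reg(\gamma,C)$ holds at $k$} if $a$ is positive on
$[k-J-1,k+J+1]$ and
\begin{equation}\label{eq:condition}
 |\Delta^mh_0|_I\le C^m2^{\gamma m^2}\mu^{1+m/2}\qquad(1\le m\le2J).
\end{equation}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Reg(1/8,1/32)$ holds at $k$, then $k$ escapes at depth $J$.
In particular, a positive sequence is strictly infinitely log-concave if
this condition holds at every interior index with $h_0(k)\le\rho_*$.
\item There are absolute constants $C,\mu_0>0$ such that every finite
strictly infinitely log-concave sequence satisfies $\Reg(1/4,C)$ at every
interior index with $h_0(k)\le\mu_0$.
\item Both exponents are optimal. Escape does not follow from
$\Reg(\gamma,C)$ for any $\gamma>1/8$ and $C>0$, nor from $\Reg(1/8,4)$.
Assertion \textup{(ii)} is false if $1/4$ is replaced by a smaller
number.
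\end{enumerate}
\end{theorem}

Part (i) is proved in the next subsection, and parts (ii) and (iii) in
Section~\ref{sec:necessary}.

\subsection{Finite-difference estimates}
We construct a quantity that bounds the curvature from below and at
least doubles under each iteration. Fix $\nu>0$ and an integer $J\ge1$.
Put $t_j=(2^j\nu)^{-1/2}$, $\beta_0=1/2$, and $\beta_j=1$ for $j\ge1$.
For $0\le j\le J$ define
\[
 \Omega_j(x)=\prod_{i=j}^{J-1}\bigl(1+\beta_it_ix+\tfrac12t_i^2x^2\bigr)
 =\sum_{m\ge0}\omega_{j,m}x^m.
\]
For a real function $f$ on a finite integer interval $I$, let
\[
 \|f\|_j=\sum_{m\ge0}\omega_{j,m}|\Delta^mf|_I,\qquad
 \Lambda_j(f)=\min_If-\sum_{m\ge1}\omega_{j,m}|\Delta^mf|_I.
\]
Restriction to a subinterval does not increase $\|f\|_j$ or decrease
$\Lambda_j(f)$. Also $\Lambda_j(f+e)\ge\Lambda_j(f)-\|e\|_j$.

\begin{proposition}\label{prop:norm}
Let $a$ be positive on $[k-J-1,k+J+1]$, and suppose that
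$\Lambda_0(h_0)\ge\nu$ on $[k-J,k+J]$. Then, for $0\le j\le J$,
\[
 a_v^{[j]}>0\quad(|v-k|\le J+1-j),\qquad
 h_j(v)\ge2^j\nu\quad(|v-k|\le J-j).
\]
In particular, $k$ escapes at depth $J$ if $2^J\nu\ge1$.
\end{proposition}

\begin{proof}
The norm $\|\cdot\|_J$ is the maximum norm, and
\[
 \|f\|_j=\|f\|_{j+1}+\beta_jt_j\|\Delta f\|_{j+1}
 +\tfrac12t_j^2\|\Delta^2f\|_{j+1}.
\]
If $\|\cdot\|=\|\cdot\|_{j+1}$ is submultiplicative, the discrete Leibniz
rule gives
\begin{equation}\label{eq:leibniz}
\begin{aligned}
 \|\Delta(fe)\|&\le\|\Delta f\|\|e\|+\|f\|\|\Delta e\|,\\
 \|\Delta^2(fe)\|&\le\|\Delta^2f\|\|e\|+2\|\Delta f\|\|\Delta e\|
 +\|f\|\|\Delta^2e\|.
\end{aligned}
\end{equation}
Then $\|\cdot\|_j$ is also submultiplicative, provided that $\beta_j=1$.
Thus $\|\cdot\|_j$ is submultiplicative for $1\le j\le J$.

We prove by induction that $\Lambda_j(h_j)\ge2^j\nu$ on
$I_j=[k-J+j,k+J-j]$. Assume this for some $j<J$. Then $a^{[j+1]}$ is
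positive on $I_j$, so $h_{j+1}$ is defined on $I_{j+1}$. Write $t=t_j$,
$\beta=\beta_j$, $B=\|\Delta h_j\|_{j+1}$, and
$C=\|\Delta^2h_j\|_{j+1}$. Then
\begin{equation}\label{eq:lambda}
 \lambda:=\Lambda_{j+1}(h_j)=\Lambda_j(h_j)+\beta tB+\tfrac12t^2C
 \ge t^{-2}+\beta tB.
\end{equation}
Let $y=\max h_j$ and $u=y-h_j$, so that $A:=\|u\|_{j+1}=y-\lambda<y$.
By \eqref{eq:leibniz},
\[
 \|\Delta^2(u^r)\|_{j+1}\le rA^{r-1}C+r(r-1)A^{r-2}B^2.
\]
The function $-g(y-x)=\sum_{l\ge1}e^{-ly}e^{lx}/l$ has nonnegative Taylor
coefficients in $x$, and its Taylor series converges for $|x|<y$.
Summing that series with $x=u$, we obtain
\[
 \|\D g_j\|_{j+1}\le g'(\lambda)C-g''(\lambda)B^2
 =\frac{C}{e^\lambda-1}+\frac{B^2}{4\sinh^2(\lambda/2)}
 \le\frac C\lambda+\frac{B^2}{\lambda^2}.
\]
By \eqref{eq:lambda}, $\lambda\ge t^{-2}$ and $\lambda^2\ge4\beta B/t$.
The last expression is therefore at most
$t^2C+tB/(4\beta)\le t^2C+2\beta tB$. Now \eqref{eq:recurrence} and
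\eqref{eq:lambda} give
\[
 \Lambda_{j+1}(h_{j+1})\ge2\lambda-t^2C-2\beta tB=2\Lambda_j(h_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Take $\nu=\mu/2$ and $q=2^{-1/2}$. The coefficients of $\Omega_0(x)$ are
at most those of $\prod_{i\ge0}(1+q^i\mu^{-1/2}x)^2$. By Euler's identity,
the coefficient of $x^r$ in $\prod_{i\ge0}(1+q^ix)$ is
\[
 \frac{q^{r(r-1)/2}}{(1-q)\cdots(1-q^r)}\le\frac{q^{r(r-1)/2}}{(1-q)^r}.
\]
We have $\binom r2+\binom{m-r}2\ge m^2/4-m/2$ and $2^{1/4}/(1-q)<4.1$.
Therefore
\[
 \omega_{0,m}\le(m+1)\,4.1^m\,2^{-m^2/8}\mu^{-m/2},
\]
and \eqref{eq:condition} yields
\[
 \sum_{m\ge1}\omega_{0,m}|\Delta^mh_0|_I
 \le\mu\bigl((1-4.1/32)^{-2}-1\bigr)<\mu/3.
\]
Since $J\sqrt\mu\le J2^{1-J/2}<3$, the case $m=1$ of
\eqref{eq:condition} also gives $\min_Ih_0>5\mu/6$. Hence
$\Lambda_0(h_0)>\nu$. Apply Proposition~\ref{prop:norm} and
Lemma~\ref{lem:closure}(a).
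\end{proof}

The same proposition applies to approximate holomorphic interpolations.
When the error is zero, the next result recovers the conclusion of
\cite[Corollary~2.6]{XZZ} for the sequence.

\begin{corollary}\label{cor:disk}
Let $H$ be holomorphic on $|z-k|<R$ and real on the real diameter, with
\[
 \Rea H\ge\mu,\qquad 0<\mu\le1,\qquad \mu R^2\ge128.
\]
Put $\nu=121\mu/128$ and $J=\lceil\log_2(1/\nu)\rceil$. Suppose that $a$
is positive on $[k-J-1,k+J+1]$ and
\begin{equation}\label{eq:tolerance}
 |h_0(v)-H(v)|\le2^{-(J+4)^2/2}\qquad(|v-k|\le J).
\end{equation}
Then $k$ escapes at depth $J$, and $h_j(k)\ge2^j\nu$ for $0\le j\le J$.
\end{corollary}

\begin{proof}
We may decrease $R$ to $11t_0$. Put $P=H(k)-\mu$ and $M(r)=(R+r)/(R-r)$.
By Carath\'eodory's inequality, the Taylor coefficients of $H(k+z)-\mu$
are bounded in modulus by those of $PM(z)$. Let $T=t_1+\cdots+t_{J-1}$.
Since $t_0>2^{(J-1)/2}$,
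\[
 \frac{J+T}{t_0}\le1+\sqrt2+(J-1-\sqrt2)2^{(1-J)/2}<3.07;
\]
the middle expression is largest at $J=5$. On $I=[k-J,k+J]$ we have
$H\ge\mu+P(2-M(J))$ and $|\Delta^mH|_I\le PM^{(m)}(J)$ for $m\ge1$. The
coefficients of $\Omega_1(x)$ are at most those of $e^{Tx}$, so
\begin{align*}
 \sum_{m\ge0}\omega_{0,m}M^{(m)}(J)
 &\le\bigl(M+\tfrac12t_0M'+\tfrac12t_0^2M''\bigr)(J+T)\\
 &\le\frac{22}{7.93}-1+\frac{11}{7.93^2}+\frac{22}{7.93^3}<2.
\end{align*}
Hence $\Lambda_0(H)\ge\mu$. For $j<J$ we have $1<t_j^2\le2^{J-j}$, and
thus $\Omega_0(2)\le5^J2^{J(J+1)/2}$. By \eqref{eq:tolerance},
\[
 \|h_0-H\|_0\le2^{-(J+4)^2/2}\Omega_0(2)\le2^{-8-J}\le\nu/256<\mu-\nu.
\]
So $\Lambda_0(h_0)\ge\nu$, and Proposition~\ref{prop:norm} applies.
\end{proof}

\subsection{Positivity on a common tail}
If some initial indices fail to escape, negative entries can appear, and
their influence eventually reaches every index. The next lemma protects
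a single index without any assumption on the signs elsewhere.

\begin{lemma}\label{lem:dominant}
Suppose that $b_k>0$, $|b_{k\pm1}|\le b_k/3$, and $|b_v|\le b_k/6$ for
$|v-k|\ge2$. Then $(\LL^jb)_k>0$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Normalize $b_k=1$. Then $(\LL b)_k\ge8/9$ and
$|(\LL b)_{k\pm1}|\le1/9+1/6<8/27$. All other entries of $\LL b$ have
modulus at most $1/36+1/18<4/27$. Thus $\LL b$ satisfies the same
hypotheses.
\end{proof}

\begin{theorem}\label{thm:tail}
Let $0<\vartheta<\pi/4$. Let $H$ be real on the positive axis and
holomorphic for large $|z|$ in each closed subsector of
$|\arg z|<\vartheta$, with $H(z)\sim\alpha z^{-p}$ uniformly there.
Assume that $0<p<2$ and $\alpha>0$, or that $p=2$ and $\alpha>2$. Let
$(a_k)_{k\ge0}$ be a real sequence, positive for large $k$, such that
\[
 h_0(k)=H(k)+O(e^{-A\log^2k})\qquad\text{for some }A>\frac{p^2}{2\log2}.
\]
Then all large indices escape, and there is an $N$ such that
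$a^{[j]}_k>0$ for all $j\ge0$ and $k\ge N$.
\end{theorem}

\begin{proof}
Choose $\varepsilon>0$ so that the disk $|z-1|\le\varepsilon$ lies in the
sector and $\Rea z^{-p}>3/4$ on it.

For $p=2$ we first increase $\alpha$, as in \cite[Theorem~8.2]{XZZ}.
We have $g(H)=\log\alpha-2\log z+o(1)$, so Cauchy's estimate gives
$2H-\D g(H)\sim(2\alpha-2)z^{-2}$ in closed subsectors. The error term
grows by a factor $O(k^2)$ under \eqref{eq:recurrence}. Thus $\LL a$
satisfies the hypotheses with $2\alpha-2$ in place of $\alpha$ and with a
slightly smaller $A$. The conclusions for $\LL a$ imply those for $a$.
After finitely many such steps we may assume $\alpha\varepsilon^2\ge256$.

For any $p$, apply Corollary~\ref{cor:disk} with $\mu=\alpha k^{-p}/2$
and $R=\varepsilon k$. Here $J=p\log_2k+O(1)$, so \eqref{eq:tolerance}
holds for large $k$. Hence all $k\ge K$ escape, for some $K$. By
Lemma~\ref{lem:closure}(b), $a_v^{[j]}>0$ for $v\ge K+j$. The corollary
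and \eqref{eq:threshold} give $h_j(v)\ge(1-\rho_*)2^j\nu$ at all depths
$j<v-K$, with $\nu$ taken at the center $v$. So there is a constant
$\kappa>0$ with
\begin{equation}\label{eq:tail-lower}
 h_j(v)\ge\kappa2^jv^{-p}\qquad(v>K+j).
\end{equation}

Let $k$ be large, and let $j$ be least with $\kappa2^jk^{-p}\ge\log9$.
Put $b=a^{[j]}$ and $w=K+j=O(\log k)$. We know that $a_k^{[i]}>0$ for
$i\le j$. Choose $r>0$ so that $\hat b_v=b_vr^{v-k}/b_k$ satisfies
$\hat b_{k-1}=\hat b_{k+1}$. Then $\hat b_{k\pm1}\le1/3$. As $\hat b$ is
log-concave on $[w,\infty)$, it increases on $[w,k]$, and
$\hat b_v\le1/9$ for $v\ge w$ with $|v-k|\ge2$. By
Lemma~\ref{lem:dominant}, it remains to show that $|\hat b_v|\le1/6$ for
$0\le v<w$.

Summing \eqref{eq:tail-lower} twice, we get
\[
 2^{-j}\log\hat b_w\le-\kappa\Sigma,\qquad
 \Sigma=\sum_{w<u<k}(u-w)u^{-p}.
\]
The inequality $\hat b_w\le\hat b_{2w}$ says that
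$r^{-w}\le b_{2w}/b_w$. Therefore
\begin{equation}\label{eq:initial-block}
 |\hat b_v|\le\hat b_w\,\frac{|b_v|}{b_w}
 \max\Bigl\{1,\frac{b_{2w}}{b_w}\Bigr\}\qquad(0\le v<w).
\end{equation}
If $p<2$, then $\log a_u=O(u^2)$, and we put $E=w^2$. If $p=2$, we may
remove a geometric factor so that $\log a_u=O(\log u)$, and we put
$E=\log w$. By \eqref{eq:recurrence} and \eqref{eq:tail-lower},
\[
 2^{-j}\log b_u=\log a_u+\sum_{i<j}2^{-i-1}g_i(u)=O(E)\qquad(u=w,2w).
\]
For $v<w$, the definition of $\LL$ gives
$|b_v|\le(2\max_{u\le2w}|a_u|)^{2^j}$. Thus \eqref{eq:initial-block}
yields $2^{-j}\log|\hat b_v|\le-\kappa\Sigma+O(E)$. For $p<2$ we have
$\Sigma\asymp k^{2-p}$ and $E=O(\log^2k)$. For $p=2$ we have
$\Sigma\sim\log k$ and $E=O(\log\log k)$. In both cases the upper bound
tends to $-\infty$.
\end{proof}

\section{A necessary condition for infinite log-concavity}
\label{sec:necessary}

\subsection{Regularity of the curvature}
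In this subsection $a$ is strictly infinitely log-concave on
$\{0,\ldots,n\}$. Put $y_j=s_j^{-1/2}\ge1$, and note that
$h_j\ge y_j^{-2}$. For $1\le\ell\le\min\{k,n-k\}$, write
\[
 S_\ell f(k)=\sum_{|v|<\ell}(\ell-|v|)f(k+v).
\]

\begin{lemma}\label{lem:gradient}
For every $j$ we have $|\Delta y_j|<1$. Moreover, with $X_j=\ell/y_j(k)$,
\begin{equation}\label{eq:tent}
\begin{gathered}
 -S_\ell\D g_j(k)\le4\log(1+X_j),\qquad
 |S_\ell\D g_j(k)|\le4\log(1+\ell),\\
 X_j\le2+2S_\ell h_j(k).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Write $y=y_j$. By \eqref{eq:recurrence}, the inequality $h_{j+1}(k)>0$
reads $y(k)^2-1<y(k-1)y(k+1)$. Suppose that $y(k)\ge y(k-1)+1$. Then
$k<n$, because $y(n)=1$, and the inequality gives $y(k+1)>y(k)+1$.
Repeating this argument contradicts $y(n)=1$. A decrease by $1$ or more
is excluded by symmetry.

The first two bounds in \eqref{eq:tent} follow from
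\[
 -S_\ell\D g_j(k)=2\log\frac{y(k-\ell)y(k+\ell)}{y(k)^2}.
\]
For the third, we have
\[
 S_\ell h_j(k)\ge\int_0^\ell\frac{\ell-t}{(y(k)+t)^2}\,dt
 =X_j-\log(1+X_j)\ge\frac{X_j}2-1.\qedhere
\]
\end{proof}

In particular, $\min\{k,n-k\}\ge y_0(k)-1$. Next we show that small
curvature grows at most like $4^j$.

\begin{lemma}\label{lem:growth}
For all $j$ and $k$, we have $y_0(k)\le150\cdot2^jy_j(k)$.
\end{lemma}

\begin{proof}
We may assume $y_0(k)\ge4$. Take $\ell=\lfloor y_0(k)/2\rfloor$, so that
$y_0(k)\le3\ell$. Within distance $\ell$ of $k$ we have $y_0\ge\ell\ge2$,
and hence $h_0\le2\ell^{-2}$. Thus $S_\ell h_0(k)\le2$. Since
$2^{-j}h_j=h_0-\sum_{i<j}2^{-i-1}\D g_i$, the bounds \eqref{eq:tent} give
\[
 2^{-j}X_j\le6+\sum_{i<j}2^{2-i}\log(1+X_i).
\]
If $X_i\le50\cdot2^i$ for all $i<j$, the right side is at most
$6+8\log102<50$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
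Let $\mu$, $J$, and $I$ be as in \eqref{eq:condition}. We have
$y_0(k)\ge\mu^{-1/2}$. If $\mu_0$ is small, Lemma~\ref{lem:gradient}
gives $\min\{k,n-k\}>J$ and $y_0\ge\frac12\mu^{-1/2}$ on $I$. By the two
lemmas,
\[
 s_j\le\sigma_j^2\ \text{ on }I,\qquad |\Delta g_j|_I\le2\sigma_j,
 \qquad\text{where }\sigma_j=300\cdot2^j\sqrt\mu.
\]
Put $K_0=2e^3$, $K=2(K_0+e^{K_0})$, $\varepsilon=K^{-1/2}$,
$B=3/\varepsilon$, and $w_{j,m}=(B\sigma_j)^m2^{m^2/4}$. We claim that
whenever $2^{m/2}\sigma_j\le\varepsilon$,
\begin{equation}\label{eq:bootstrap}
 |\Delta^mg_j|_I\le w_{j,m}\quad(m\ge1),\qquad
 |\Delta^mh_j|_I\le K\sigma_j^2w_{j,m}\quad(m\ge0).
\end{equation}

We use induction on $m$, for all $j$ at once. The first bound is known
for $m=1$. For $m\ge2$, the pairs $(j,m-2)$ and $(j+1,m-2)$ satisfy the
restriction. From $\D g_j=2h_j-h_{j+1}$ we obtain
\[
 |\Delta^mg_j|_I\le(2+2^m)K\sigma_j^2w_{j,m-2}
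 =(2+2^m)2^{1-m}KB^{-2}w_{j,m}\le w_{j,m}.
\]
For the second bound, take $I'=[v,v+m]\subseteq I$, and define a norm on
functions on $I'$ by
\[
 N(u)=K_0\max_{0\le i\le m}|\Delta^iu|_{I'}/w_{j,i}.
\]
It is submultiplicative by the Leibniz rule, because
\[
 \sum_{l=0}^i\binom il2^{-l(i-l)/2}\le2\exp(i2^{-i/4})\le K_0.
\]
Let $u=g_j-g_j(v)$. Then $|u|\le2m\sigma_j\le3\varepsilon\le1$ on $I'$.
With the first bound for orders up to $m$, this gives $N(u)\le K_0$, and
so $N(e^u)\le K/2$. As $s_j=s_j(v)e^u$, we get
$N(s_j)\le K\sigma_j^2/2\le1/2$. The series $h_j=\sum_{l\ge1}s_j^l/l$ now
gives $N(h_j)\le K\sigma_j^2$. This proves \eqref{eq:bootstrap}.

Take $j=0$, with $\mu_0$ so small that $\sigma_0\le\varepsilon$. If
$2^{m/2}\sigma_0>\varepsilon$, then
$w_{0,m}/w_{0,m-1}>2^{-1/4}B\varepsilon>2$, whereas
$|\Delta^mh_0|_I\le2|\Delta^{m-1}h_0|_I$. Hence
$|\Delta^mh_0|_I\le K\sigma_0^2w_{0,m}$ for every $m$. This is
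$\Reg(1/4,C)$ with $C=300^3KB$.
\end{proof}

\begin{remark}
Finite support is needed in (ii). The sequence $1,4,12,33,88,\ldots$ in
\cite[Section~3]{MedinaStraub} is fixed by $\LL$ and has exponentially
decaying curvature, which violates the bound for $m=1$.
\end{remark}

\subsection{A parametrization of the finite sequences}
The limit in the next theorem was shown to exist in
\cite[Theorem~8.3]{XZZ} for sequences whose interior indices all escape.
We prove that it always exists, that it determines the sequence, and
that it can be prescribed freely. It is an analogue of the B\"ottcher
coordinate in polynomial dynamics.

\begin{theorem}\label{thm:param}
For $n\ge2$, the formula $\Phi(a)_k=\lim_{j\to\infty}(a_k^{[j]})^{2^{-j}}$
defines a homeomorphism from the strictly infinitely log-concave
sequences on $\{0,\ldots,n\}$ onto the positive log-concave sequences on
$\{0,\ldots,n\}$, and $\Phi(\LL a)_k=\Phi(a)_k^2$. An interior index $k$
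escapes if and only if $\Phi(a)_k^2>\Phi(a)_{k-1}\Phi(a)_{k+1}$.
\end{theorem}

For $h\in(0,\infty)^{n-1}$ put $\TT h=2h-\D g(h)$, where $g(h)$ is given
the value zero at $0$ and $n$. A positive sequence is strictly infinitely
log-concave exactly when all the vectors $\TT^jh_0$ are positive. The
next lemma is a discrete form of the $L^1$ contraction principle for
semilinear elliptic equations \cite{BrezisStrauss}.

\begin{lemma}\label{lem:inverse}
The map $\TT$ is a bijection from $(0,\infty)^{n-1}$ onto
$\mathbb R^{n-1}$, and
$\|\TT h-\TT\tilde h\|_{\ell^1}\ge2\|h-\tilde h\|_{\ell^1}$.
\end{lemma}

\begin{proof}
Suppose that $u_k$ and $e_k$ have the same sign for $0<k<n$. Then
$|2u_k-\D e_k|\ge2|u_k|+2|e_k|-|e_{k-1}|-|e_{k+1}|$, and so
\begin{equation}\label{eq:expansion}
 \sum_{0<k<n}|2u_k-\D e_k|\ge2\sum_{0<k<n}|u_k|-|e_0|-|e_n|.
\end{equation}
Since $g$ is increasing, this applies to $u=h-\tilde h$ and
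$e=g(h)-g(\tilde h)$, which proves the inequality.

Given $f\in\mathbb R^{n-1}$, minimize
\[
 \frac12\sum_{k=0}^{n-1}(x_{k+1}-x_k)^2
 +\sum_{0<k<n}\bigl(2\operatorname{Li}_2(e^{x_k})-f_kx_k\bigr)
\]
over $x_k\le0$, with $x_0=x_n=0$. The function is continuous and
coercive, so a minimum exists. The derivative $-\log(1-e^x)$ of
$\operatorname{Li}_2(e^x)$ tends to $+\infty$ as $x\uparrow0$, so $x_k<0$
for $0<k<n$ at the minimum. The critical point equations say that
$\TT h=f$ for $h(k)=-\log(1-e^{x_k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
By Lemma~\ref{lem:gradient}, $|g_j|\le2\log n$. The series
$\log\Phi(a)=\log a+\sum_j2^{-j-1}g_j$ therefore converges uniformly in
$a$. So $\Phi$ is continuous and preserves both endpoint entries, and
clearly $\Phi(\LL a)=\Phi(a)^2$. The curvature of $\Phi(a)$ is
$\phi=\lim2^{-j}h_j\ge0$. By \eqref{eq:recurrence} and \eqref{eq:tent},
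\begin{equation}\label{eq:profile}
 h_j-2^j\phi=\sum_{i\ge0}2^{-i-1}\D g_{j+i},\qquad
 |S_\ell(h_j-2^j\phi)|\le4\log(1+\ell).
\end{equation}
For $\ell=1$ this says that $|h_j-2^j\phi|\le4\log2$. By
\eqref{eq:threshold}, an index escapes exactly when $h_j(k)\to\infty$,
and hence exactly when $\phi(k)>0$.

A positive sequence is determined by its endpoint entries and its
curvature, so it remains to study the map $h_0\mapsto\phi$. By
Lemma~\ref{lem:inverse},
\[
 \|h_0-\tilde h_0\|_{\ell^1}\le2^{-j}\|h_j-\tilde h_j\|_{\ell^1}
 \longrightarrow\|\phi-\tilde\phi\|_{\ell^1}.
\]
Thus the map is injective and its inverse is continuous.

To prove surjectivity, let $\phi\ge0$ and put $f_j=2^j\phi+1$. Since
$|g(x)|<1/2$ for $x\ge1$, we have $\|\TT f_j-f_{j+1}\|_{\ell^1}\le2n$.
Hence
\[
 \|\TT^{i-j-1}f_{j+1}-\TT^{i-j}f_j\|_{\ell^1}\le2^{i-j}n\qquad(j\ge i).
\]
So $h_i:=\lim_j\TT^{i-j}f_j$ exists, and $\|h_i-f_i\|_{\ell^1}\le2n$.
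By continuity of $\TT^{-1}$, we have $h_i=\TT^{-1}h_{i+1}$, and in
particular $h_i>0$. Thus $h_0$ is the curvature of a strictly infinitely
log-concave sequence, and $2^{-i}h_i\to\phi$.
\end{proof}

We can also describe the indices that do not escape. For $N\ge2$, let
\[
 \tau_i=\sin\frac{(i+1)\pi}{N+3}\,\sin\frac{(i+2)\pi}{N+3}
 \qquad(0\le i\le N).
\]
Then $\LL\tau=\tau_0\tau$. Up to a scalar, this is the fixed sequence of
Medina and Straub \cite[Theorem~3.7]{MedinaStraub}, with
\begin{equation}\label{eq:fixed}
 \sum_{i=0}^N\tau_ix^i
 =\frac{\tau_0(1-x^{N+3})}{(1-x)\bigl(1-2x\cos\frac{2\pi}{N+3}+x^2\bigr)}.
\end{equation}

\begin{proposition}\label{prop:blocks}
Let $a$ be a finite or infinite strictly infinitely log-concave sequence.
Suppose that each of $k$ and $k+N$ escapes or is an endpoint, where
$N\ge2$, and that no index between them escapes. Then, for $0<i<N$,
$h_j(k+i)$ tends to the curvature $h^*(i)$ of $\tau$ as $j\to\infty$.
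\end{proposition}

\begin{proof}
The numbers $\delta_j=\sum_{0<i<N}|h_j(k+i)-h^*(i)|$ are bounded, since
$0<h_j(k+i)\le\rho_*$. By \eqref{eq:expansion},
$\delta_{j+1}\ge2\delta_j-|g_j(k)|-|g_j(k+N)|$, and the last two terms
tend to zero. Hence $\limsup\delta_j\ge2\limsup\delta_j$, so
$\delta_j\to0$.
\end{proof}

\subsection{Optimality of the exponents}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
\emph{The exponent $1/8$.} Let $L\ge10$, $\mu=2^{-L}$, and $k\ge L+2$.
Start with $a_v=e^{-\mu v^2/2}$, for which $h_j=2^j\mu$ away from the
endpoint. Multiply the single entry $a_{k-L}$ by $1+\delta$. By induction
on $j\le L$, the entries $a_v^{[j]}$ with $v>k-L+j$ are unchanged, while
$a^{[j]}_{k-L+j}$ is multiplied by
\[
 1+(-1)^j\delta\prod_{i<j}(e^{2^i\mu}-1)^{-1}.
\]
Choose $\delta=-2(-1)^L\prod_{i<L}(e^{2^i\mu}-1)$. Then $a_k^{[L]}<0$.
Since $h_j(k)\le1/4$ for $j\le L-2$, the index $k$ does not escape.

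From $e^x-1\le2x$ on $[0,1]$ we get $|\delta|\le2^{1-L(L-1)/2}$.
Therefore $h_0(k)=\mu$ and
\[
 |\Delta^m(h_0-\mu)|_I\le2^{m+3-L(L-1)/2}\qquad(m\ge0).
\]
Condition $\Reg(1/8,4)$ follows if $3+3L/2\le m+(m-2L)^2/8$. This is
true because the right side is at least $2L-2$. If $\gamma>1/8$ and
$C>0$, the right side of \eqref{eq:condition} is at least
$2^{-L^2/(16\gamma)-O(L)}$, so $\Reg(\gamma,C)$ holds for large $L$.

\emph{The exponent $1/4$.} Suppose that (ii) holds with some
$\gamma<1/4$. We construct two sequences that are too close initially to
have the limits prescribed for them. Let $N$ be large, and put $m=2N$,
$n=8N2^N$, and $k=n/2$. For $\eta\in[1,7]^{m+1}$, let
$\phi(k+i)=2^{-N}\eta_i$ for $0\le i\le m$, and let $\phi=0$ elsewhere.
Theorem~\ref{thm:param} provides a strictly infinitely log-concave
sequence with $\lim2^{-j}h_j=\phi$, and $h_0$ depends continuously on
$\eta$.

For $0\le j\le N$, take $\ell=\ell_j=4N2^{N-j}$. Then
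$S_\ell(2^j\phi)(k)$ lies between $2N(m+1)$ and $28N(m+1)$. By
\eqref{eq:profile},
\[
 1\le S_\ell h_j(k)=O(N^2).
\]
The lower bound gives an index within distance $\ell$ of $k$ at which
$h_j\ge\ell^{-2}$, and thus $y_j\le2\ell$. The upper bound and
\eqref{eq:tent} give $1/y_0(k)=O(N2^{-N})$. By Lemma~\ref{lem:gradient},
on $W=[k-N,k+3N]$ we therefore have
\[
 y_j\le4\ell_j\quad(0\le j\le N),\qquad h_0=O(N^24^{-N}).
\]
The assumed form of (ii), applied at the points of $W$, now gives
\begin{equation}\label{eq:too-smooth}
 |\Delta^mh_0|_W\le2^{-(2-4\gamma)N^2+O(N\log N)}.
\end{equation}

The boundary of the cube is an $m$-sphere. By the Borsuk--Ulam theorem,
it contains antipodal points $\eta,\tilde\eta$ for which $h_0$ and
$\tilde h_0$ agree at $k+1,\ldots,k+m$. Put $e_j=h_j-\tilde h_j$.
Summing $m$ times from these zeros gives
$|e_0|\le\binom{3N}m|\Delta^me_0|_W$ on $W$. The function $g'$ is
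decreasing and $g'(h_j)=y_j^2-1$. Hence one step of
\eqref{eq:recurrence} multiplies the maximum of $|e_j|$ by at most
$64\ell_j^2$, on an interval shortened by one at each end. The product of
these factors over $j<N$ is $2^{N^2+O(N\log N)}$. By
\eqref{eq:too-smooth},
\[
 |e_N|\le2^{-(1-4\gamma)N^2+O(N\log N)}=o(1)\qquad\text{on }[k,k+m].
\]
But $|\eta_i-\tilde\eta_i|=6$ for some $i$, and then \eqref{eq:profile}
gives $|e_N(k+i)|\ge6-8\log2>0$. This is a contradiction.
\end{proof}

The first example, with constant $H$, also shows that the error
$2^{-J^2/2-O(J)}$ in \eqref{eq:tolerance} is optimal apart from the term
$O(J)$.

\section{Powers of a polynomial}\label{sec:polynomial}
Odlyzko and Richmond \cite{OdlyzkoRichmond} proved that high powers of a
polynomial with positive coefficients are log-concave. Medina and Straub
\cite[Section~5]{MedinaStraub} conjectured, on the basis of computations,
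that such powers become infinitely log-concave. We prove this.

\begin{theorem}\label{thm:polynomial}
Let $P(x)=p_0+p_1x+\cdots+p_dx^d$, $d\ge1$, have nonnegative coefficients
with $p_0p_1p_{d-1}p_d>0$. For all sufficiently large $n$, the
coefficient sequence of $P(x)^n$ is strictly infinitely log-concave.
\end{theorem}

The hypothesis is necessary, since otherwise every power has a zero
coefficient. Near its endpoints the coefficient sequence resembles
$1/k!$, so we begin with that sequence.

\begin{lemma}\label{lem:exponential}
Every index $k\ge1$ escapes for the sequence $(1/k!)_{k\ge0}$.
\end{lemma}

\begin{proof}
We have $1/k!=\lim_n\binom nkn^{-k}$. By Br\"and\'en's theorem
\cite{Branden}, each iterate is a termwise limit of coefficient sequences
of real-rooted polynomials with nonnegative coefficients. Its Toeplitz
matrix is therefore totally nonnegative, and it satisfies Newton's
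inequalities in the form $c_j(k)\le k/(k+1)$. By induction, all iterates
are positive. All large $k$ escape by Corollary~\ref{cor:disk}, applied
with $H(z)=\log(1+1/z)$, $R=k/2$, and $\mu=1/(2k)$.

If some index does not escape, there are $k$ and $N\ge2$ as in
Proposition~\ref{prop:blocks}. Multiply $(a^{[j]}_{k+i})_{i\in\mathbb Z}$
by a geometric sequence so that its entries at $i=0,1$ are $\tau_0$ and
$\tau_1$. The entries with $0\le i\le N$ then tend to $\tau_i$. All other
entries tend to zero, by log-concavity and because $c_j(k)$ and
$c_j(k+N)$ tend to zero. So the Toeplitz matrix of $\tau$ is totally
nonnegative. By the theorem of Aissen, Schoenberg and Whitney \cite{ASW},
the polynomial \eqref{eq:fixed} then has only real zeros. But it has
$N\ge2$ distinct zeros on the unit circle, none equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Write $P(x)^n=\sum a_vx^v$. By Lemma~\ref{lem:closure}(a) and reversal of
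$P$, it suffices to show that every $k$ with $1\le k\le nd/2$ escapes.

For large $k$ we use exponential tilting, as in \cite{OdlyzkoRichmond}.
Let $X$ take the value $i$ with probability $\pi_i=p_ir^i/P(r)$, where
$r$ is chosen so that $\mathbb EX=k/n$. Then $0<r\le r_0$, with $r_0$
depending only on $P$. In this range, $\mathbb EX$,
$\operatorname{Var}X$, and $\pi_0\pi_1$ are all comparable to $r$. Thus
$\sigma^2:=n\operatorname{Var}X$ is comparable to $k$. The
characteristic function $\varphi$ of $X$ satisfies
$|\varphi(t)|^2\le1-2\pi_0\pi_1(1-\cos t)$. Hence, for some $c=c(P)>0$,
\begin{equation}\label{eq:char}
 |\varphi(t)|^n\le e^{-c\sigma^2t^2}\qquad(|t|\le\pi).
\end{equation}
The entire function
\[
 F(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(t)^ne^{-izt}\,dt
\]
is real on the real axis and equals $a_vr^v/P(r)^n$ at each integer $v$.

Let $k\to\infty$, with $n\ge2k/d$ arbitrary. Since $0\le X\le d$ and
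$\sigma\to\infty$, the central limit theorem gives
$\varphi(t/\sigma)^ne^{-ikt/\sigma}\to e^{-t^2/2}$. By \eqref{eq:char}
and dominated convergence,
\[
 \sigma F(k+\sigma\zeta)\longrightarrow(2\pi)^{-1/2}e^{-\zeta^2/2}
\]
uniformly for complex $|\zeta|\le20$. By Cauchy's estimate,
$H=-\D\log F$ equals $\sigma^{-2}(1+o(1))$ on $|z-k|\le16\sigma$. At the
integers in this disk, $a$ is positive and $H=h_0$.
Corollary~\ref{cor:disk} applies with $\mu=\sigma^{-2}/2$ and
$R=16\sigma$. So there is a $K=K(P)$ such that $k$ escapes whenever
$K\le k\le nd/2$.

For fixed $v$, we have $a_vp_0^{-n}(np_1/p_0)^{-v}\to1/v!$ as
$n\to\infty$. Escape is an open condition on finitely many entries. By
Lemma~\ref{lem:exponential}, the indices $1\le k<K$ therefore escape for
all large $n$.
\end{proof}

\section{The partition function}\label{sec:partition}
The partition numbers $p(k)$ satisfy the log-concavity inequality for
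$k>25$, but not at $k=25$; see DeSalvo and Pak \cite{DeSalvoPak}. Hou and
Zhang \cite{HouZhang} showed that each fixed iterate is eventually
positive. We show that the starting index stays bounded as the order
increases.

\begin{theorem}\label{thm:partition}
There is an $N$ such that $(\LL^jp)_k>0$ for all $j\ge0$ and $k\ge N$.
\end{theorem}

\begin{proof}
Put
\[
 x(z)=\frac\pi6\sqrt{24z-1},\qquad
 F(z)=\frac{\sqrt{12}}{24z-1}\Bigl(1-\frac1{x(z)}\Bigr)e^{x(z)}.
\]
The first term of the Hardy--Ramanujan--Rademacher series gives
$p(k)=F(k)(1+O(e^{-x(k)/3}))$; see \cite{Lehmer,DeSalvoPak}. For large
$z$ in the right half-plane, $\log F(z)=\pi\sqrt{2z/3}+O(\log|z|)$. By
Cauchy's estimate, $H=-\D\log F$ satisfies
$H(z)\sim(\pi/\sqrt{24})z^{-3/2}$ in closed subsectors. Also
$h_0(k)=H(k)+O(e^{-\sqrt k/2})$. Theorem~\ref{thm:tail} applies with
exponent $3/2$.
\end{proof}

\section{Transposed Boros--Moll sequences}\label{sec:bm}
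By \cite[Lemma~3.2]{XZZ}, the Boros--Moll coefficients $d_\ell(n)$ are
the values $D_\ell(n)$ of the function
\[
 D_\lambda(y)=\binom y\lambda
 \frac{2^{-y}\Gamma(2y+3/2)}{\sqrt\pi\,\Gamma(y+1)^2}
 \int_0^1x^{-1/2}(1-x)^{y+\lambda}(1+x)^{y-\lambda}\,dx.
\]
Confirming a conjecture of Zhao, Xie, Zhang and Zhang
\cite[Theorem~4.1]{XZZ} proved that $(D_\lambda(\lambda+k))_{k\ge0}$ is
strictly infinitely log-concave for each integer $\lambda\ge3$. We locate
the threshold for a common tail among real parameters.

\begin{theorem}\label{thm:bm}
Let $\lambda>0$ be real, with $\lambda\ne9/4$. The sequence
$(D_\lambda(\lambda+k))_{k\ge0}$ is infinitely log-concave on a common
tail if and only if $\lambda>9/4$.
\end{theorem}

\begin{proof}
Substitute $1-x^2=e^{-s}$. The integral becomes a Laplace transform whose
density near zero is $\frac12s^{-3/4}(1-2\lambda s^{1/2}+\cdots)$, a
convergent series in $s^{1/2}$. By Watson's lemma and Stirling's formula,
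$f(z)=2^{-z}D_\lambda(\lambda+z)$ has a complete asymptotic expansion in
powers of $z^{-1/2}$,
\[
 f(z)\sim Cz^\alpha(1+bz^{-1/2}+\cdots),\qquad
 \alpha=\lambda-\frac14,\quad
 b=-\frac{2\lambda\Gamma(3/4)}{\Gamma(1/4)}\ne0,
\]
with $C>0$, in closed subsectors of $\Rea z>0$. Thus
$-\D\log f=(\alpha+o(1))z^{-2}$, and Theorem~\ref{thm:tail} applies when
$\lambda>9/4$.

For any expansion of this form,
\[
 f(z)^2-f(z-1)f(z+1)\sim
 C^2z^{2\alpha-2}\bigl(\alpha+(2\alpha-\tfrac34)bz^{-1/2}+\cdots\bigr).
\]
In particular, an iterate with a negative exponent is followed by an
eventually negative iterate. Let $\lambda<9/4$. The numbers
$\alpha_j=2+2^j(\alpha-2)$ decrease to $-\infty$. If none is zero, they
are the exponents of the iterates, and we are done. If $\alpha_j=0$,
all earlier exponents are at least $1$, so the $j$th iterate still has
$b\ne0$. The next iterate then has exponent $-5/2$. In both cases some
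iterate is negative at all large indices.
\end{proof}

\section{Power sequences}\label{sec:powers}
Br\"and\'en and Chasse \cite[Question~1]{BrandenChasse} asked whether
$(k^d)_{k\ge0}$ is infinitely log-concave for all positive integers $d$.
By \cite[Theorem~7.1]{XZZ}, this holds for $d=1$ and for all real
$d\ge3$, and it fails for $d=2$. For every real $d\ge2$, each fixed
iterate is eventually nonnegative \cite{HouLi}. We decide when one tail
serves for all orders.

\begin{theorem}\label{thm:powers}
For real $d>0$, the sequence $(k^d)_{k\ge0}$ is infinitely log-concave on
a common tail if and only if $d=1$ or $d>2$.
\end{theorem}

\begin{proof}
For $d>2$, apply Theorem~\ref{thm:tail} with $H(z)=-d\log(1-z^{-2})$. For
$d=1$, the first two iterates are $(0,1,1,\ldots)$ and $(0,1,0,\ldots)$,
and the latter is fixed. In the remaining cases, put $f_0(z)=z^d$ and
$f_{j+1}(z)=f_j(z)^2-f_j(z-1)f_j(z+1)$. Then $a^{[j]}_k=f_j(k)$ for
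$k\ge j$.

Let $d=2$. Since $f_1=2z^2-1$ and $f_2=8z^2$, every $f_j$ is a positive
multiple of one of these two polynomials. For $j\ge2$, write
$a^{[j]}_{j-1}=(1+\delta_j)f_j(j-1)$. Then $\delta_2=-7/8$ and
\[
 \delta_{j+1}=-\frac{f_j(j-1)f_j(j+1)}{f_{j+1}(j)}\,\delta_j.
\]
The fraction is positive and asymptotic to $j^2/2$. Hence
$a^{[j]}_{j-1}<0$ for all large even $j$, and there is no common tail.

Let $d<2$ and $d\ne1$. For large $z$, each $f_j$ is a power of $z$ times
a convergent series in $z^{-2}$. If
$f_j=Cz^\alpha(1+bz^{-2}+\cdots)$ with $\alpha\ne0$, then
\[
 f_{j+1}=C^2\alpha z^{2\alpha-2}(1+b'z^{-2}+\cdots),\qquad
 b'=\Bigl(2-\frac6\alpha\Bigr)b-\frac{\alpha-1}2.
\]
It again suffices to find an iterate with a negative exponent. If none of
the numbers $\alpha_j=2+2^j(d-2)$ equals $1$, then none is zero, and they
eventually become negative. Suppose that $\alpha_j=1$. Then $j\ge1$, and
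$1<\alpha_i<2$ for $i<j$. The numbers $\xi_i=-6b_i/\alpha_i$ satisfy
\[
 \xi_0=0,\qquad
 \xi_{i+1}=\frac{\alpha_i-3}{\alpha_i-1}\,\xi_i+\frac32\qquad(i<j),
\]
and the multiplier is less than $-1$. So $\xi_1,\ldots,\xi_j$ are
alternately at least $3/2$ and negative. In particular $b_j\ne0$. Then
$f_{j+1}$ is a nonzero multiple of $1-4b_jz^{-2}+\cdots$, and $f_{j+2}$
has exponent $-4$.
\end{proof}

\section{Further results and open cases}\label{sec:further}
For the last two families, the ranges in \cite{XZZ} can also be enlarged
without passing to a tail.

\begin{proposition}\label{prop:open}
There is a $d_0<3$ such that $(k^d)_{k\ge1}$ is strictly infinitely
log-concave for all real $d>d_0$. The sequence
$(D_\lambda(\lambda+k))_{k\ge0}$ is strictly infinitely log-concave for
all $\lambda$ in an open set containing every integer $\ell\ge3$.
\end{proposition}

\begin{proof}
For real $d\ge3$ and for integers $\lambda\ge3$, all iterates are
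positive, and every ratio $c_j(k)$ is at most $3/8$ for some $j$
\cite[Theorems~4.1 and~7.1, Corollary~7.2, and Section~8.2]{XZZ}. So all
interior indices escape. Near any one of these parameter values, the
asymptotics of $H$ are uniform, and a fixed number of preliminary
iterations suffices in the proof of Theorem~\ref{thm:tail}. Hence there
is one $K$ such that all $k\ge K$ escape for all nearby parameters. The
finitely many smaller indices escape in a neighborhood by continuity.
Apply Lemma~\ref{lem:closure}(a).
\end{proof}

An iterate of $(k^2)$ has a negative entry, so the same is true for $d$
slightly larger than $2$. For these exponents, Theorem~\ref{thm:powers}
cannot be extended to the entire sequence. We have not determined the
exact set of $d\in(2,3)$, or of real $\lambda$, for which the entire
sequence is infinitely log-concave. The boundary value $\lambda=9/4$ in
Theorem~\ref{thm:bm} also remains open.

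\end{document}
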